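\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Inadmissibility of the conditional likelihood ratio test in
instrumental variables regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional likelihood ratio (CLR) test is the standard test for a
structural coefficient when there are several instruments that may be weak.
This article shows that it is inadmissible. In the Gaussian instrumental
variables model with known reduced-form covariance, for any number
$k\geq 2$ of instruments and any level, there is a non-randomized admissible
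test that has the same null rejection probability as the CLR test and
strictly greater power at every alternative at which the instruments are
relevant. Inverting this test gives confidence sets that have exact coverage
and are less likely than CLR sets to contain each false value.
The proof conditions on a complete sufficient statistic, so that a
Bayes-optimal test must have a constant marginal likelihood along the
boundary of each conditional acceptance region. The CLR test is shown to
violate this requirement by a margin that is uniform over prior
distributions. The results are exact in finite samples. They establish that
an improvement exists, but not that it is large.
\end{abstract}

\section{Introduction}
A basic task in econometrics is to evaluate a hypothesis
$\theta=\theta_0$ about the coefficient of an endogenous regressor, using
$k$ instruments whose strength $\gamma\in\R^k$ is unknown. A test is a
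function $\psi$ from the sample space to $[0,1]$ that gives the probability of
rejection. It is \emph{similar} at level $\alpha$ if
$\E_{\theta_0,\gamma}[\psi]=\alpha$ for all $\gamma$, so that its error rate
is correct no matter how weak the instruments are.

A test $\psi$ \emph{dominates} another test if it rejects no more often at
each null parameter value and no less often at each alternative, with a
strict inequality somewhere. A test that is not dominated is
\emph{admissible}. With one instrument, the test of
\citet{anderson_rubin_1949} is uniformly most powerful among unbiased tests
\citep{moreira_2009}, and so is admissible. With several instruments there
is no uniformly best similar test. The usual recommendation under
homoskedasticity is then the conditional likelihood ratio (CLR) test of
\citet{moreira_2003}; see \citet{andrews_stock_sun_2019} for a review.

The case for the CLR test rests largely on weighted average power.
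\citet{andrews_moreira_stock_2006} derived the invariant similar tests that
maximize such averages, and found numerically that the CLR test comes very
close to the resulting two-sided power envelope.
\citet{andrews_marmer_yu_2019} found designs in which the gap is larger, but
a gap to an envelope does not provide a single test that is better
everywhere. The theoretical result closest to this article is that of
\citet{chernozhukov_hansen_jansson_2009}. They proved that a class of tests
maximizing weighted average power is admissible, and that the CLR test is a
limit of tests in this class. \citet{montielolea_2020} showed, conversely,
that admissible similar tests must essentially maximize weighted average
power, and \citet{ketz_mccloskey_scherer_2025} assessed the optimality of
the CLR test numerically. Admissibility need not be preserved under limits,
and to our knowledge it has remained open whether the CLR test is admissible.

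The main result of this article is that it is not. For every $k\geq 2$ and
$\alpha\in(0,1)$ we show that there is a similar test $\psi^*$ and an
$\varepsilon>0$ such that
\[
 \text{power of $\psi^*$} \ \geq\ \text{power of the CLR test}
 \ +\ \varepsilon\, a^2 e^{-(a^2+b^2)/2}
\]
at all parameter values. Here $a$ and $b$ are the noncentrality parameters
defined in Section 2, and $a\neq 0$ exactly when $\theta\neq\theta_0$ and
$\gamma\neq0$. Since the CLR and Anderson-Rubin tests coincide when $k=1$, the
CLR test is admissible if and only if there is one instrument.

Our approach is based on the idea that \citet{hoff_2021}, building on
\citet{faulkenberry_1973}, used to construct Bayes-optimal prediction
regions. Completeness turns a frequentist constraint into one constraint on
each fiber of a sufficient statistic. The Bayes risk is a measure that
can be disintegrated over the same fibers, and so the optimal region is a
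level set on each fiber, by the Neyman-Pearson lemma. For the present model
the corresponding facts about tests are due to \citet{moreira_2003} and
\citet{andrews_moreira_stock_2006}. We use the idea in reverse and
quantitatively: to the extent that a given region is \emph{not} a level set,
probability can be exchanged within fibers at a profit. Two other ingredients
are classical. One is the duality between admissibility and small Bayes regret
\citep{stein_1955}. The other is the use of analyticity to show that a
procedure is not generalized Bayes \citep{sacks_1963,brown_1986}. These do not
suffice here, because the CLR test \emph{is} a limit of Bayes-optimal tests, for
priors that escape to infinity. What is new is a lower bound on its regret
that holds for all priors, including these.

In the next section we review the CLR test and describe the Bayes-optimal
similar tests. In Section 3 we bound the regret of the CLR test from below, and
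deduce that a dominating test exists. Section 4 considers confidence sets
and two special cases, and Section 5 discusses what remains unknown. The proofs
are collected in an appendix.

\section{Similar tests via sufficiency}

\subsection{Review of Moreira's construction}
Let $Y$ be the $n\times 2$ matrix whose columns are an outcome and an
endogenous regressor, and let $W$ be a fixed $n\times k$ matrix of instruments
having rank $k$. The model is that the rows of $Y-W\gamma\,(\theta,1)$ are
independent $N_2(0,\Omega)$ vectors, where $\Omega$ is known and positive
definite, and $(\theta,\gamma)\in\R\times\R^k$ is unknown.
For testing $\theta=\theta_0$, let $g_0=(1,-\theta_0)^\top$,
$f_0=(\theta_0,1)^\top$, and
\[
 S=\frac{(W^\top W)^{-1/2}W^\top Y g_0}{(g_0^\top\Omega g_0)^{1/2}},\qquad
 T=\frac{(W^\top W)^{-1/2}W^\top Y\Omega^{-1}f_0}{(f_0^\top\Omega^{-1}f_0)^{1/2}} .
\]
The pair $(S,T)$ is sufficient. Writing $(W^\top W)^{1/2}\gamma=\sigma\bar\mu$
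with $\sigma\geq0$ and $\bar\mu$ a unit vector, $S$ and $T$ are independent with
\begin{equation}
 S\sim N_k(a\bar\mu,I),\qquad T\sim N_k(b\bar\mu,I),
\label{eqn:model}
\end{equation}
where $a=\sigma(\theta-\theta_0)/(g_0^\top\Omega g_0)^{1/2}$ and
$b=\sigma\,(\theta,1)\Omega^{-1}f_0/(f_0^\top\Omega^{-1}f_0)^{1/2}$.
We write $w=(a,b)$ and $\lambda=\lVert w\rVert$. The mean matrices
$\bar\mu\,(a,b)$ that occur under the alternative are dense in the set of
$k\times2$ matrices of rank at most one. As power functions are continuous,
we may let $w$ range over all of $\R^2$. From now on $k\geq2$ and
$\alpha\in(0,1)$ are fixed.

Under the null hypothesis $S\sim N_k(0,I)$ and the mean of $T$ is arbitrary, so
$T$ is a complete sufficient statistic. A test is therefore similar if and only
if its conditional null rejection probability given $T$ is $\alpha$ almost
surely. Define
\[
 u=T^\top T,\qquad v=S^\top S,\qquad p=(S^\top T)^2 ,
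\]
and let $\E_0$ denote expectation when $w=0$. We let $\mathcal S$ be the set of
tests $\psi$ that are functions of $(u,v,p)$ and satisfy $\E_0[\psi\mid u]=\alpha$.
These are the similar tests that are invariant under a common orthogonal
transformation of $S$ and $T$ and under a change in the sign of $S$. The power of
such a test depends only on $w$, and is written $\beta_\psi(w)$.

The likelihood ratio statistic is
$LR=\tfrac12\{v-u+\sqrt{(v-u)^2+4p}\}$. For $c>0$ and $\kappa=u+c$,
\begin{equation}
 LR\leq c \quad\Longleftrightarrow\quad p\leq c(\kappa-v)
 \quad\Longleftrightarrow\quad s^2/c+R/\kappa\leq1,
\label{eqn:accept}
\end{equation}
where $s=S^\top T/\sqrt u$ and $R=v-s^2$. Under the null hypothesis $s\sim N(0,1)$
and $R\sim\chi^2_{k-1}$ are independent of each other and of $T$. Let
\[
 \Xi(c,\kappa)=\Pr(s^2/c+R/\kappa\leq1).
\]
The CLR test $\varphi\in\mathcal S$ accepts on the set (\ref{eqn:accept}), with
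$c$ chosen for each $u$ so that $\Xi(c,u+c)=1-\alpha$.

\subsection{Properties of the critical value}
It is convenient to index the critical value by $\kappa$ instead of $u$. Let
$c_0$ and $c_\infty$ be the $1-\alpha$ quantiles of the $\chi^2_k$ and $\chi^2_1$
distributions. The function $\Xi$ is continuous and strictly increasing in each
argument, and for $\kappa\geq c_0$ we have
$\Xi(c_\infty,\kappa)<1-\alpha\leq\Xi(c_0,\kappa)$. The equation
$\Xi(c,\kappa)=1-\alpha$ thus has a unique solution
$c(\kappa)\in(c_\infty,c_0]$, which is continuous and strictly decreasing. The map
$\kappa\mapsto u=\kappa-c(\kappa)$ is an increasing bijection from $[c_0,\infty)$ to
$[0,\infty)$. The following lemma contains the further properties of the critical
value that we need:

\begin{lemma}
\label{lem:crit}
\begin{enumerate}
\item[]
\item As $\kappa\to\infty$,
$c(\kappa)=c_\infty+(k-1)c_\infty/\kappa+o(1/\kappa)$.
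\item For each $\vartheta<\pi/2$ there is a $\kappa_1$ such that $c$ extends to a
bounded holomorphic function on a neighborhood of
$\{\kappa\in\C:|\arg\kappa|\leq\vartheta,\ |\kappa|\geq\kappa_1\}$.
\item Let $\Gamma$ be an entire function on $\C^2$ with
$\Gamma(c(\kappa),\kappa)=0$ for all large real $\kappa$. Then for all large real
$t$ there is a $\kappa_t\in\C$ with $\Gamma(-t^2,\kappa_t)=0$, and
$t^2\kappa_t\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

Item 3 says that an analytic identity that holds at the actual critical values
must also hold at certain \emph{negative} critical values. We will see that the
identity required of a Bayes-optimal test cannot hold there.

\subsection{Characterizing Bayes-optimal tests}
Let $F(y)=\sum_{j\geq0}(y/4)^j/\{j!\,(k/2)_j\}$, where $(x)_j$ is the rising
factorial. For $x\in\R^k$, $F(x^\top x)$ is the average of $e^{\bar\mu^\top x}$ over unit
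vectors $\bar\mu$. With
\[
 q=a^2v+b^2u,\qquad d=2ab\sqrt p,
\]
define
\[
 h_w(u,v,p)=\frac{\tfrac12F(q+d)+\tfrac12F(q-d)-F(b^2u)}{a^2},
\]
and define $h_w$ by continuity when $a=0$. This is an entire function of
$(u,v,p)$. We represent a weighting of the alternatives as
$a^{-2}e^{\lambda^2/2}\nu(dw)$, where $\nu$ is a finite measure, and we call $\nu$ a
prior distribution although its total mass is arbitrary. Let $\mathcal N$ be the set
of nonzero finite measures having finite support in $\{w:a\neq0\}$, and let
$H_\nu=\int h_w\,\nu(dw)$. The \emph{regret} of the CLR test under $\nu\in\mathcal N$ is
\begin{equation}
 \Delta(\nu)=\sup_{\psi\in\mathcal S}\int\{\beta_\psi(w)-\beta_\varphi(w)\}\,
 a^{-2}e^{\lambda^2/2}\,\nu(dw).
\label{eqn:regret}
\end{equation}

\begin{lemma}
\label{lem:np}
For $\nu\in\mathcal N$ and $\psi\in\mathcal S$, the integral in (\ref{eqn:regret}) equals
$\E_0[(\psi-\varphi)H_\nu]$. It is maximized by the test that rejects when $H_\nu$
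exceeds its conditional $1-\alpha$ null quantile given $u$.
\end{lemma}

This is a form of a result of \citet{andrews_moreira_stock_2006}, and is the
analogue for tests of Theorem 3 of \citet{hoff_2021}. It shows that the CLR test
can be Bayes-optimal only if $H_\nu$ is constant along the line $p=c(\kappa-v)$ in each
fiber of $u$. The slope of $H_\nu$ along this line is
$\mathcal G_\nu(c,\kappa,v)=(\partial_v-c\,\partial_p)H_\nu$, evaluated at
$u=\kappa-c$ and $p=c(\kappa-v)$. Differentiation gives
$\mathcal G_\nu=\int J_w\,\nu(dw)$, where
\begin{equation}
 J_w=\tfrac12F'(q+d)+\tfrac12F'(q-d)-c\,b^2\int_{-1}^1F''(q+\tau d)\,d\tau .
\label{eqn:J}
\end{equation}
This is an entire function of $(c,\kappa,v)$. The slope along the boundary of
the CLR acceptance region is
\[
 G_\nu(\kappa,v)=\mathcal G_\nu(c(\kappa),\kappa,v).
\]

\section{Improving on the conditional likelihood ratio test}

\subsection{Regret and the slope along the boundary}
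Regret is proportional to the total mass of $\nu$, so we need a way of measuring
the size of a prior distribution. Fix $L=6+1/c_\infty$, and for any finite measure
$\nu$ on $\R^2$ let
\[
 K_\nu(\rho)=\int F'(\rho\lambda^2)\,\nu(dw),\qquad
 \lVert\nu\rVert=\sup_{\rho\geq0}e^{-L\rho}K_\nu(\rho).
\]
If $\nu\in\mathcal N$ then $\log K_\nu(\rho)=O(\sqrt\rho)$, so the supremum is finite and
attained. We call a maximizing $\rho$ a \emph{scale} of $\nu$. Roughly, a prior of
large scale $N$ has its most influential mass near $\lambda=2L\sqrt N$.
Since $F'(0)=1/(2k)$,
\begin{equation}
 \lVert\nu\rVert\geq\nu(\R^2)/(2k).
\label{eqn:mass}
\end{equation}

If the slope is not zero at some point of the boundary, then within each nearby
fiber we can reject more where $H_\nu$ is high and less where it is low, without
changing the conditional size. This exchange gives a quantitative converse to
Lemma \ref{lem:np}:

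\begin{lemma}
\label{lem:slope}
There is a constant $C$ such that for all $\nu\in\mathcal N$ with $\lVert\nu\rVert\leq1$,
\[
 |G_\nu(\kappa,v)|\leq C\,e^{0.9Lu}\,\Delta(\nu)^{1/8}
 \qquad\text{whenever}\qquad c_0+1\leq v\leq u=\kappa-c(\kappa).
\]
\end{lemma}

For comparison, the size that $\lVert\nu\rVert\leq1$ alone would allow is about $e^{Lu}$.
A small regret therefore makes the slope small when $u$ is moderate, and a
bounded regret makes it exponentially small, in relative terms, when $u$ is large.

\subsection{A uniform lower bound on the regret}
Consider a sequence of priors with $\lVert\nu_n\rVert=1$ and $\Delta(\nu_n)\to0$. If their
scales are bounded, then a subsequence converges to a nonzero measure for which the
slope vanishes. The next lemma rules this out. It allows the limit to put
mass on the line $a=0$, as happens for locally best tests.

\begin{lemma}
\label{lem:exact}
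If $\nu$ is a nonzero measure on $\R^2$ with $\lVert\nu\rVert<\infty$, then $G_\nu$ does
not vanish identically on the set $c_0+1\leq v\leq\kappa-c(\kappa)$.
\end{lemma}

If the scales tend to infinity there is no limit to examine. In this case we
continue the slope analytically to the region $v>\kappa$, where $p<0$. This
region is outside the sample space, but in it $G_\nu$ resembles a
characteristic function. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-j})$
for every $j$.

\begin{lemma}
\label{lem:continue}
Let $\nu_n\in\mathcal N$ satisfy $\lVert\nu_n\rVert=1$ and $\Delta(\nu_n)\leq1$, and let
$N=N_n\to\infty$. Then for every $\delta\in(0,1)$,
\begin{equation}
 \sup_{N^\delta\leq\kappa\leq N}|G_{\nu_n}(\kappa,N)|=e^{LN}O(N^{-\infty}).
\label{eqn:small}
\end{equation}
\end{lemma}

\begin{lemma}
\label{lem:escape}
Let $\nu_n\in\mathcal N$ satisfy $\lVert\nu_n\rVert=1$, and suppose $\nu_n$ has a scale
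$N=N_n\to\infty$. Then (\ref{eqn:small}) cannot hold for every $\delta\in(0,1)$.
\end{lemma}

The reason for Lemma \ref{lem:escape} is as follows. The values of $\kappa$
comparable to $N$ in (\ref{eqn:small}) force the prior to put a non-negligible
amount of mass on bounded values of $b$. For $\kappa$ much smaller than $N$, the
slope is then nearly a multiple of the characteristic function of $b$, evaluated at
$\sqrt{c(\kappa)}$. Because $c(\kappa)$ is not constant, this function would have to be
nearly zero on an interval, which its analyticity does not permit.
Together these lemmas give the following:

\begin{theorem}
\label{thm:regret}
There is an $\varepsilon_0>0$, depending only on $k$ and $\alpha$, such that
$\Delta(\nu)\geq\varepsilon_0\lVert\nu\rVert$ for all $\nu\in\mathcal N$.
\end{theorem}

\subsection{Existence of a dominating test}
Theorem \ref{thm:regret} provides, for each prior distribution, a test that is
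better than the CLR test on average. Because the margin is uniform, the minimax
theorem provides a single test that is better everywhere. One more application of
the Neyman-Pearson lemma, now on the fibers of $(u,R)$, removes any randomization.

\begin{theorem}
\label{thm:main}
Let $k\geq2$ and $\alpha\in(0,1)$. There is an $\varepsilon>0$ and a test
$\psi^*\in\mathcal S$ such that
\begin{equation}
 \beta_{\psi^*}(w)\geq\beta_\varphi(w)+\varepsilon\,a^2e^{-(a^2+b^2)/2}
 \qquad\text{for all } w=(a,b)\in\R^2 .
\label{eqn:dominate}
\end{equation}
In particular, the CLR test is inadmissible. The test $\psi^*$ can be chosen to be
admissible among all tests, and to reject exactly when $s^2>g(u,R)$ for some Borel
function $g$ with values in $[0,\infty]$.
\end{theorem}

Note that $\psi^*$ has the same invariance properties as the CLR test. The CLR test
is therefore inadmissible even within the class of invariant, two-sided similar tests.

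\section{Examples}

\subsection{Confidence sets}
The test $\psi^*$ is a function of $(u,v,p)$ that depends only on $k$ and $\alpha$, so
the same function can be used for every hypothesized value $\theta_0$. Let $A^*$ be the
set of values that it accepts, and let $A^{\rm CLR}$ be the corresponding set for
the CLR test, which was studied by \citet{mikusheva_2010}.

\begin{corollary}
\label{cor:sets}
The set $A^*$ has coverage exactly $1-\alpha$ for all $(\theta,\gamma)$. If $\gamma\neq0$,
then for each $\theta_0\neq\theta$,
\[
 {\Pr}_{\theta,\gamma}(\theta_0\in A^*)<{\Pr}_{\theta,\gamma}(\theta_0\in A^{\rm CLR}),
\]
and $\E_{\theta,\gamma}[\mu(A^*)]<\E_{\theta,\gamma}[\mu(A^{\rm CLR})]$ for every nonzero,
finite, non-atomic measure $\mu$ on $\R$.
\end{corollary}

We use a finite volume measure because every confidence set with guaranteed coverage
in this model is unbounded with positive probability
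\citep{gleser_hwang_1987,dufour_1997}.

\subsection{Errors in variables}
Suppose we observe independent pairs $(y_i,x_i)\sim N_2((\theta\gamma_i,\gamma_i),\Omega)$ for
$i=1,\ldots,k$, with $\Omega$ known. This is the linear functional relationship
through the origin, in which $\theta$ is a ratio of means common to $k$ pairs. It is
the case $W=I$ of our model. For $k=1$, inverting the CLR test gives Fieller's
confidence set for a ratio. Corollary \ref{cor:sets} shows that for $k\geq2$, the
extension of Fieller's set that is obtained by conditionally calibrating the likelihood
ratio can be uniformly improved.

\subsection{Fixed critical values}
The source of the inadmissibility is not the form of the likelihood ratio
statistic, but the way its critical value changes with $u$. To see this, fix $c>0$ and
let $\nu$ be the distribution under which $a=0$ and $b$ is the length of a
$N_{k+2}(0,I/c)$ vector. The function $2kF'$ is the function $F$ for dimension $k+2$, so
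$\int F'(b^2u)\,\nu(dw)=e^{u/(2c)}/(2k)$. When $a=0$ we have
$h_w=vF'(b^2u)+2pb^2F''(b^2u)$, and so
\[
 H_\nu(u,v,p)=e^{u/(2c)}(v+p/c)/(2k).
\]
On each fiber of $u$, the set $\{LR\leq c\}$ is a sublevel set of this function. Thus
every conditional acceptance region of the CLR test, considered on its own, is
Bayes-optimal for some prior distribution. What fails is that no single prior
serves for all fibers, even approximately in the sense of Theorem \ref{thm:regret}.

\section{Discussion}
The CLR test is a limit of admissible tests and is numerically close to optimal in
many designs, and yet it can be improved at every identified alternative at once.
These facts are compatible, since the improvement guaranteed by
(\ref{eqn:dominate}) may be very small. Our proof uses compactness in several
places, and gives neither a numerical value for $\varepsilon$ nor a formula for the
function $g$. It does not suggest that the CLR test should be abandoned in practice.
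It does show that the numerical evidence cannot be completed to a theorem of
exact optimality. Among similar tests, no criterion that respects dominance can
select the CLR test.

Several questions remain. One is to find an explicit dominating test, and another is
to determine how much power can be gained at a given alternative without a loss at
any other. The tests $\psi^*$ for different levels need not be nested, and the set
$A^*$ need not be as simple as $A^{\rm CLR}$. Finally, we have treated the Gaussian model
with known $\Omega$, which is the usual setting for optimality theory under weak
instruments. It would be interesting to know if the same conclusion holds for the
versions of the CLR test that allow several endogenous regressors or heteroskedastic
errors.

\appendix

\section*{Proofs}

Throughout, $C$ denotes a positive constant whose value may change from line to line.
It may depend on $k$, $\alpha$ and on auxiliary constants fixed in a proof, but not on
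$\nu$ or $n$.

\paragraph{Properties of $F$.}
Each derivative $F^{(j)}$ is a positive multiple of the function $F$ for dimension $k+2j$.
Its Taylor coefficients are positive and no smaller than those of $F^{(j+1)}$. If $U_1$ and
$U_2$ are two coordinates of a uniformly distributed unit vector in $\R^{k+2j}$, then
\begin{equation}
 F^{(j)}(y+z^2)=F^{(j)}(0)\,\E[\exp(\sqrt y\,U_2+zU_1)],\qquad y\geq0,\ z\in\C .
\label{eqn:Frep}
\end{equation}
Hence $|F^{(j)}(y+z^2)|\leq F^{(j)}(y+(\re z)^2)$. For real $z$, $F^{(j)}(y+z^2)$ is convex in
$z$, and $\log F^{(j)}(z^2)$ is 1-Lipschitz. In terms of the modified Bessel function,
$F^{(j)}(z^2)=4^{-j}\Gamma(k/2)(2/z)^{k/2-1+j}I_{k/2-1+j}(z)$. The standard expansion of this
function for large arguments gives a constant $C_k>0$ such that
\[
 F^{(j)}(z^2)=C_k(2z)^{-j}z^{-(k-1)/2}e^z\{1+O(1/|z|)\},\qquad |\arg z|\leq\pi/4 .
\]
It follows that for real $0\leq z\leq z_1$,
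\begin{equation}
 F'(z^2)\asymp\frac{e^z}{(1+z)^{(k+1)/2}},\quad
 F''(z^2)\leq\frac{CF'(z^2)}{1+z},\quad
 F'(z^2)\leq Ce^{-(z_1-z)/2}F'(z_1^2).
\label{eqn:Fbounds}
\end{equation}
It also follows that for $j\in\{1,2\}$, large real $y$, and complex $h$ with
$|h|^2\leq y^{3/2}$,
\begin{equation}
 F^{(j)}(y+h)=F'(y)\,(2\sqrt y)^{1-j}\,e^{h/(2\sqrt y)}
 \left\{1+O\!\left(\frac{1+|h|^2/y}{\sqrt y}\right)\right\}.
\label{eqn:Flocal}
\end{equation}

\paragraph{Growth bounds.}
For complex $(u,v,p)$, let $\rho$ be the larger root of $(\rho-|u|)(\rho-|v|)=|p|$. It is the
largest eigenvalue of the matrix with diagonal entries $|v|,|u|$ and off-diagonal
entries $|p|^{1/2}$. Therefore $|q+\tau d|\leq\rho\lambda^2$ for $|\tau|\leq1$, and
\begin{equation}
 \rho\leq\max(|u|,|v|)+|p|^{1/2},\qquad
 \rho\leq|v|+\frac{|p|}{|v|-|u|}\quad\text{if }|v|>|u| .
\label{eqn:rho}
\end{equation}
Suppose $\lVert\nu\rVert\leq1$. By the calculation leading to (\ref{eqn:J}),
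$|\partial_vH_\nu|\leq K_\nu(\rho)$ and $|\partial_pH_\nu|\leq2K_\nu'(\rho)$. Also
$K_\nu'(\rho)\leq K_\nu(\rho+1)$ by convexity, and $H_\nu(u,0,0)=0$. Thus $H_\nu$ and
$\mathcal G_\nu$ are entire, with
\begin{equation}
 |H_\nu|\leq C(|v|+|p|)e^{L\rho},\qquad |\mathcal G_\nu|\leq C(1+|c|)e^{L\rho}.
\label{eqn:growth}
\end{equation}
Furthermore $\nu(\lambda\geq x)\leq e^{L\rho}/F'(\rho x^2)\leq Ce^{L\rho-x\sqrt\rho/2}$ for every
$\rho\geq0$. Taking $\sqrt\rho=x/(4L)$ gives $\nu(\lambda\geq x)\leq Ce^{-x^2/(16L)}$, and so
\begin{equation}
 \int e^{\lambda^2/(20L)}\,\nu(dw)\leq C .
\label{eqn:tail}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Let $\Psi_j$ be the $\chi^2_j$ distribution function. Then
$\Xi(c,\kappa)=\E[\Psi_1(c(1-R/\kappa)_+)]$, which tends to $\Psi_1(c)$ as $\kappa\to\infty$. Hence
$c(\kappa)\to c_\infty$. For $c\in[c_\infty,c_0]$ and $x\geq0$ we have
$0\leq\Psi_1(c)-\Psi_1(c(1-x)_+)\leq Cx$, so dominated convergence gives
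\[
 \kappa\{\Psi_1(c(\kappa))-\Psi_1(c_\infty)\}\to(k-1)\,c_\infty\Psi_1'(c_\infty).
\]
This proves item 1. For item 2, write
\[
 \Xi(c,\kappa)=\int_{-1}^1(c/2\pi)^{1/2}e^{-cx^2/2}\,\Psi_{k-1}(\kappa(1-x^2))\,dx .
\]
The function $\Psi_{k-1}$ is holomorphic in the right half-plane. In any sector
$|\arg\kappa|\leq\vartheta'<\pi/2$ it is bounded and tends to one at infinity. So
$\Xi(c,\kappa)\to\Psi_1(c)$ as $\kappa\to\infty$ in the sector, uniformly for $c$ in a small
complex disc centered at $c_\infty$. Since $\Psi_1'(c_\infty)\neq0$, Rouch\'e's theorem shows
that $\Xi(c,\kappa)=1-\alpha$ has exactly one root in a small such disc when $|\kappa|$ is large,
and that the root is simple. It is therefore holomorphic in $\kappa$, and it equals
$c(\kappa)$ for large real $\kappa$. Taking $\vartheta'>\vartheta$ gives item 2.

We now prove item 3. A change of variables gives
$\Xi(c,\kappa)=c^{1/2}\kappa^{(k-1)/2}\Phi(c,\kappa)$, where
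\[
 \Phi(c,\kappa)=\int_0^1e^{-cx/2}x^{-1/2}(1-x)^{(k-1)/2}\,\phi(\kappa(1-x))\,dx
\]
and $\phi(z)=(2\pi)^{-k/2}\int e^{-z\lVert y\rVert^2/2}\,dy$, the integral being over the unit ball
of $\R^{k-1}$. Both functions are entire, $\phi(0)>0$, and $|\phi(z)|\leq Ce^{|z|/2}$. Consider the
analytic curve
\[
 \mathcal C=\{(c,\kappa)\in\C^2:c\,\kappa^{k-1}\Phi(c,\kappa)^2=(1-\alpha)^2\}.
\]
By item 2, $\mathcal C$ contains the graph of $c(\cdot)$ over a complex disc centered at a large
real number. This graph is an open subset of an irreducible component $\mathcal C_0$ of
$\mathcal C$. By the identity theorem, $\Gamma$ vanishes on the graph, and hence on
$\mathcal C_0$. Neither coordinate is constant on $\mathcal C_0$, so both are open maps
on $\mathcal C_0$. We find the required points of $\mathcal C_0$ in three steps.

\emph{Step 1: $\mathcal C_0$ has points with $|\kappa|$ arbitrarily small.}
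This is an argument of Hartogs. Let
$\ell(\kappa)=\sup\{-\log|c|:(c,\kappa)\in\mathcal C_0\}$, with $\sup\emptyset=-\infty$. As
$\mathcal C_0$ is closed and does not meet $\{c=0\}$, the function $\ell$ is upper
semicontinuous and less than $+\infty$. If $\ell(\kappa_*)$ is finite, the supremum is attained
at some point $(c_*,\kappa_*)$. Near this point $\mathcal C_0$ is the zero set of a Weierstrass
polynomial in $c-c_*$, of degree $j$ say. The product $\Pi(\kappa)$ of the $j$ corresponding values of
$c$ is holomorphic and nonzero. Thus $\ell$ is bounded below near $\kappa_*$ by the harmonic
function $-j^{-1}\log|\Pi|$, with equality at $\kappa_*$. It follows that $\ell$ is subharmonic on
$\C$. It is not identically $-\infty$, so it cannot equal $-\infty$ on a neighborhood of zero.

\emph{Step 2: an estimate of $\Phi$.}
Let $E(c)=e^{-\re c/2}|c|^{-k/2}$. We claim that there is a $c_*>k$ such that for
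$|c|\geq c_*$ and $|\kappa|\leq1$,
\begin{equation}
 C^{-1}E(c)-C\leq|c|^{1/2}|\Phi(c,\kappa)|\leq CE(c)+C .
\label{eqn:Phi}
\end{equation}
Choose a unit complex number $\zeta$ with $|\im\zeta|\geq1/2$ and $\re(c\zeta)\geq|c|/2$. For large
$|c|$, Cauchy's theorem expresses the integral defining $\Phi$ as the difference of the integrals
along the rays $\zeta\R_+$ and $1+\zeta\R_+$. Each ray stays at distance at least $1/2$ from the
other endpoint. Rescale the variable along each ray by $|c|$. The first integral is then seen to be
$O(|c|^{-1/2})$. By dominated convergence, the modulus of the second is
$e^{-\re c/2}|c|^{-(k+1)/2}\{C'+o(1)\}$, where
$C'=\phi(0)\int_0^\infty e^{-x/2}x^{(k-1)/2}dx>0$. Both estimates are uniform in $\arg c$ and
$|\kappa|\leq1$, which gives (\ref{eqn:Phi}).

\emph{Step 3: continuation to the negative axis.}
Let $D=\{c:|c|>c_*,\ E(c)>E_*\}$, where $E_*>1$ is so large that the left side of
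(\ref{eqn:Phi}) exceeds one on $D$. Then $\mathcal C$ has no point with $c\in D$ and $|\kappa|=1$.
The set
\[
 D_0=\{c\in D:(c,\kappa)\in\mathcal C_0\text{ for some }|\kappa|<1\}
\]
is therefore closed in $D$. It is open because the coordinate $c$ is an open map. It is not
empty: at the points found in Step 1, $|c|^{1/2}|\Phi|=(1-\alpha)|\kappa|^{-(k-1)/2}$ is arbitrarily
large, and so $|c|$ is arbitrarily large, as is $E(c)$ by (\ref{eqn:Phi}).

Every point of $D$ has negative real part. Moving left from it increases $|c|$, and also
increases $E(c)$ because $|c|>k$. Once $\re c<-c_*$, moving vertically toward the real axis
increases $E(c)$ as well. Hence the component of $D$ that contains a point of $D_0$
contains $-t^2$ for all large $t$, and so does $D_0$. For the corresponding points
$(-t^2,\kappa_t)\in\mathcal C_0$, (\ref{eqn:Phi}) gives
$|\kappa_t|^{(k-1)/2}\leq Ct^ke^{-t^2/2}$. This proves item 3.
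\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:np}]
The likelihood ratio of (\ref{eqn:model}) with respect to $w=0$ is
$\exp\{\bar\mu^\top(aS+bT)-\lambda^2/2\}$. A test in $\mathcal S$ is invariant, so in computing
its power we may average this ratio over $\bar\mu$ and over the sign of $S$. This gives
\begin{equation}
 \beta_\psi(w)=e^{-\lambda^2/2}\,\E_0\big[\psi\,\{\tfrac12F(q+d)+\tfrac12F(q-d)\}\big].
\label{eqn:power}
\end{equation}
Since $\E_0[\psi-\varphi\mid u]=0$, we may subtract $F(b^2u)$ from the expression in braces when
computing $\beta_\psi-\beta_\varphi$. This gives the first claim. The function $H_\nu$ is strictly
increasing in $v$, so its conditional distribution given $u$ is continuous. Let $h(u)$ be its
conditional $1-\alpha$ quantile and let $\psi_\nu=1(H_\nu>h(u))$. Then $\psi_\nu\in\mathcal S$ and
$(\psi_\nu-\psi)(H_\nu-h(u))\geq0$. Taking conditional expectations given $u$ gives the second
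claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slope}]
For $u'\geq0$, write $c'$ and $\kappa'=u'+c'$ for the associated values of $c$ and $\kappa$. As
$c'$ decreases and $\kappa'$ increases with $u'$, both are 1-Lipschitz functions of $u'$.
We use the coordinates $(u',v',x)$, where
\[
 p'=c'(\kappa'-v')+x .
\]
The change of coordinates has unit Jacobian, and the CLR test rejects exactly when $x>0$. Let
$\hat H$ be $H_\nu$ in these coordinates, so that $\partial_{v'}\hat H(u,v,0)=G_\nu(\kappa,v)$.

When $w=0$, the density $f$ of $(u',v',p')$ is proportional to
\[
 (u'v'-p')^{(k-3)/2}\,p'^{-1/2}\,e^{-(u'+v')/2}
\]
on $0<p'<u'v'$. Note that $u'v'-p'=\kappa'(v'-c')-x$. Since $c_0+1\leq v\leq u$, there is a constant
$r_0\in(0,1)$ such that, on the cube with center $(u,v,0)$ and half-side $r_0$, we have
$C^{-1}\leq p'\leq Cu$ and $C^{-1}\leq u'v'-p'\leq Cu^2$. On this cube,
\[
 f\geq f_*\equiv C^{-1}u^{-3/2}e^{-u}.
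\]
By (\ref{eqn:rho}), (\ref{eqn:growth}) and Cauchy's estimates, there is a number
$\Lambda=Ce^{Lu+C\sqrt u}$ that bounds both $|\partial^2_{v'}\hat H|$ and the Lipschitz constant
of $\hat H$ in each coordinate on the cube.

Let $g=|G_\nu(\kappa,v)|\leq\Lambda$, and assume $g>0$. Put $\delta=r_0g/(2\Lambda)$ and
$r=g\delta/(24\Lambda)$. By Taylor's theorem, we can label the two numbers $v$ and $v+\delta$ as
$v_1$ and $v_2$ so that $\hat H(u,v_1,0)-\hat H(u,v_2,0)\geq g\delta/2$. Define the boxes
\begin{align*}
 E_1&=\{|u'-u|<r,\ |v'-v_1|<r,\ -r<x<0\},\\
 E_2&=\{|u'-u|<r,\ |v'-v_2|<r,\ 0<x<r\}.
\end{align*}
Both lie in the cube, with $\varphi=0$ on $E_1$ and $\varphi=1$ on $E_2$. Their sections at each $u'$
have equal area. Therefore
\[
 \psi=\varphi+(f_*/f)(1_{E_1}-1_{E_2})
\]
is in $\mathcal S$. On each box $\hat H$ is within $3\Lambda r=g\delta/8$ of its value at $(u,v_i,0)$,
and each box has volume $4r^3$. By Lemma \ref{lem:np},
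\[
 \Delta(\nu)\geq\E_0[(\psi-\varphi)H_\nu]\geq f_*\cdot4r^3\cdot g\delta/4=C^{-1}f_*\,g^8/\Lambda^7 .
\]
The result follows because $(7L+1)/8<0.9L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
We may assume that $\lVert\nu\rVert=1$. Suppose $G_\nu$ vanishes on the given set. For each large
$\kappa$ it is an entire function of $v$ that vanishes on an interval, so it also vanishes at
$v=\kappa$, where $p=0$. Thus Lemma \ref{lem:crit} applies to the entire function
\[
 \Gamma(c,\kappa)=\mathcal G_\nu(c,\kappa,\kappa)
 =\int\{F'(\kappa\lambda^2-cb^2)-2cb^2F''(\kappa\lambda^2-cb^2)\}\,\nu(dw).
\]
We conclude that, for all large $t$,
\begin{equation}
 \int\{F'(b^2t^2+\kappa_t\lambda^2)+2b^2t^2F''(b^2t^2+\kappa_t\lambda^2)\}\,\nu(dw)=0,
\label{eqn:negative}
\end{equation}
where $t^2\kappa_t\to0$. By the comparison of Taylor coefficients noted above,
\[
 |F^{(j)}(y+h)-F^{(j)}(y)|\leq(e^{|h|}-1)F^{(j)}(y),\qquad y\geq0,\ h\in\C .
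\]
On the set $\lambda\leq80Lt$ we have $\kappa_t\lambda^2\to0$ uniformly. For large $t$, the real part of
the integrand in (\ref{eqn:negative}) is therefore at least $F'(0)/2$ on this set. On the set
$\lambda>80Lt$, the modulus of the integrand is at most
$C(1+\lambda^2t^2)e^{2\lambda t}\leq Ce^{\lambda^2/(20L)}$, and the integral over this set tends to zero
by (\ref{eqn:tail}). Since $\nu\neq0$, the integral in (\ref{eqn:negative}) has positive real
part for large $t$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:continue}]
Write $G=G_{\nu_n}$ and take $n$ to be large. We use the two-constants theorem
\citep[Section 4.3]{ransford_1995}: if a function is holomorphic on a bounded domain and
continuous on its closure, and its modulus is at most $M_1$ on the boundary and at most $M_0\leq M_1$ on a part of
the boundary having harmonic measure $\omega$ at $z$, then its modulus at $z$ is at most
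$M_0^\omega M_1^{1-\omega}$.

We first continue in $v$. Let $\eta>0$ be a small constant, fix a real
$\kappa\in[(1-3\eta)N,N]$, and let $u=\kappa-c(\kappa)$. On the disc $|v-u|\leq N/20$ we have
$|G(\kappa,v)|\leq Ce^{1.06LN}$, by (\ref{eqn:rho}) and (\ref{eqn:growth}). On the radius
$[u-N/20,u]$ we have $|G(\kappa,v)|\leq Ce^{0.9LN}$, by Lemma \ref{lem:slope}. The point $v=N$
is within $4\eta N$ of the tip of this radius. By scale invariance, we can fix $\eta$ so small that, in the slit
disc, the radius has harmonic measure at least $1/2$ at $v=N$. Then
\begin{equation}
 |G(\kappa,N)|\leq Ce^{0.98LN},\qquad(1-3\eta)N\leq\kappa\leq N .
\label{eqn:first}
\end{equation}

We next continue in $\kappa$. Choose $\vartheta<\pi/2$ so that
$(1-\delta)\pi/(2\vartheta)\leq1-\delta/2$, and let $\kappa_1$ be as in Lemma \ref{lem:crit}. Consider
$G(\kappa_1+Nz,N)$ as a function of $z$ on the slit sector
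\[
 \{z:|\arg z|<\vartheta,\ 0<|z|<1-\eta\}\setminus[1-3\eta,1-2\eta].
\]
It is holomorphic on a neighborhood of the closed sector, where $|u|\leq(1-\eta/2)N$ and
$|p|\leq CN$. The second bound in (\ref{eqn:rho}) gives $\rho\leq N+C$, and so the function is
bounded by $Ce^{LN}$. On the slit it satisfies (\ref{eqn:first}). The harmonic measure of the slit at a real
point $z\in(0,1-3\eta)$ is at least $C^{-1}z^{\pi/(2\vartheta)}$. To see this, map the sector to a half-disc by
$z\mapsto z^{\pi/(2\vartheta)}$, and recall that a positive harmonic function vanishing on a straight
part of the boundary has a positive normal derivative there. If
$N^\delta\leq\kappa<(1-3\eta)N$ then $z=(\kappa-\kappa_1)/N\geq N^{\delta-1}/2$, and so
\[
 |G(\kappa,N)|\leq C\exp\{LN-C^{-1}Nz^{\pi/(2\vartheta)}\}\leq C\exp\{LN-C^{-1}N^{\delta/2}\}.
\]
Together with (\ref{eqn:first}), this proves the lemma.
\end{proof}

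\begin{proof}[Proof of Lemma \ref{lem:escape}]
Suppose that (\ref{eqn:small}) holds for every $\delta$. We omit the subscript $n$ where possible
and take $n$ to be large. Since $N$ is a scale of $\nu$,
\[
 Q(dw)=e^{-LN}F'(N\lambda^2)\,\nu(dw)
\]
is a probability measure. Throughout the proof $v=N$, $\kappa\in[c_0,N]$ is real, $c=c(\kappa)$, and
$y=\sqrt{N-\kappa}$. Then $p=-cy^2$, and
\begin{equation}
 q+\tau d=a^2N+b^2(\kappa-c)+2i\tau ab\sqrt c\,y=N\lambda^2-b^2(y^2+c)+2i\tau ab\sqrt c\,y .
\label{eqn:arg}
\end{equation}

\emph{Step 1: localization.}
By (\ref{eqn:Fbounds}), $F'((\sqrt N\pm1)^2\lambda^2)\geq C^{-1}e^{\pm\lambda}F'(N\lambda^2)$. Since
$K_\nu(\rho)\leq e^{L\rho}$, it follows that $\int e^{\pm(\lambda-2L\sqrt N)}\,dQ\leq C$. Hence the set
$\mathcal W=\{w:|\lambda-2L\sqrt N|\leq N^{1/4}\}$ satisfies
\begin{equation}
 \int_{\mathcal W^c}(1+\lambda^2)\,dQ=O(N^{-\infty}).
\label{eqn:bad}
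\end{equation}
For $\tau\in[-1,1]$, the number (\ref{eqn:arg}) equals $(ay+i\tau b\sqrt c)^2$ plus the nonnegative
number $a^2\kappa+b^2(\kappa-c+\tau^2c)$. So (\ref{eqn:J}) and (\ref{eqn:Frep}) give
\begin{equation}
 |J_w|\leq F'(q_*)+2cb^2F''(q_*),\qquad q_*=a^2N+b^2\kappa=N\lambda^2-b^2y^2 .
\label{eqn:Jbound}
\end{equation}
In particular $|J_w|\leq C(1+\lambda^2)F'(N\lambda^2)$. By (\ref{eqn:bad}) and (\ref{eqn:small}), for each
$\delta$,
\begin{equation}
 \int_{\mathcal W}\frac{J_w}{F'(N\lambda^2)}\,dQ=O(N^{-\infty})
 \quad\text{uniformly for }N^\delta\leq\kappa\leq N .
\label{eqn:zero}
\end{equation}
On $\mathcal W$, define
\[
 A=\frac{a^2}{2\lambda\sqrt N},\qquad B=\frac{b^2}{2\lambda\sqrt N}.
\]
Then $A+B=L+o(1)$ uniformly, and $b^2/(5L)\leq BN\leq b^2/(3L)$. Because
$\lambda\sqrt N-\sqrt{q_*}\geq By^2$, (\ref{eqn:Fbounds}) and (\ref{eqn:Jbound}) give, on $\mathcal W$,
\begin{equation}
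 \frac{|J_w|}{F'(N\lambda^2)}\leq
 \begin{cases}
 Ce^{-By^2/2}&\text{if }\kappa\geq N/2,\\
 CNe^{-By^2/2}&\text{for all }\kappa\in[c_0,N].
 \end{cases}
\label{eqn:dominated}
\end{equation}

\emph{Step 2: there is mass at bounded values of $b$.}
For $w\in\mathcal W$ let
\[
 I(w)=\int_0^{\sqrt{N/2}}y^2\,\frac{J_w}{F'(N\lambda^2)}\,dy ,
\]
where $\kappa=N-y^2$ in the integrand. By (\ref{eqn:zero}),
$\int_{\mathcal W}I\,dQ=O(N^{-\infty})$, and by (\ref{eqn:dominated}), $|I(w)|\leq CN^{3/2}$.

When $B>0$, substitute $y=t/\sqrt B$. Over the range of integration $c\to c_\infty$ uniformly. By
(\ref{eqn:Flocal}) and the second expression in (\ref{eqn:arg}), uniformly for bounded $t$ and
$w\in\mathcal W$,
\[
 \frac{J_w}{F'(N\lambda^2)}=e^{-t^2-Bc_\infty}
 \left\{\cos(\omega t)-Bc_\infty\int_{-1}^1\cos(\tau\omega t)\,d\tau\right\}+o(1),
 \qquad\omega=2\sqrt{Ac_\infty}.
\]
Now
\begin{align*}
 \int_0^\infty t^2e^{-t^2}\cos(\omega t)\,dt&=\tfrac{\sqrt\pi}4e^{-\omega^2/4}(1-\omega^2/2),\\
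 \int_0^\infty t^2e^{-t^2}\int_{-1}^1\cos(\tau\omega t)\,d\tau\,dt&=\tfrac{\sqrt\pi}2e^{-\omega^2/4}.
\end{align*}
The integral over $t>0$ of $t^2$ times the leading term is therefore
\[
 \tfrac{\sqrt\pi}4\,e^{-(A+B)c_\infty}\{1-2(A+B)c_\infty\}
 =\tfrac{\sqrt\pi}4\,e^{-Lc_\infty}(1-2Lc_\infty)+o(1).
\]
The limit is negative, by the choice of $L$, and does not depend on $w$. The integrand of $B^{3/2}I(w)$ is
bounded by $Ct^2e^{-t^2/2}$, by (\ref{eqn:dominated}), and the range of integration is
$0\leq t\leq\sqrt{BN/2}$. So there is a constant $M$ such that
\[
 I(w)\leq-C^{-1}B^{-3/2}\qquad\text{whenever $w\in\mathcal W$ and $BN>M$}.
\]
Let $m=Q(\mathcal W\cap\{BN\leq M\})$. Integrating $I$ gives
\[
 \int_{\mathcal W\cap\{BN>M\}}B^{-3/2}\,dQ\leq CN^{3/2}m+O(N^{-\infty}).
\]
Since $B\leq L+1$ and $Q(\mathcal W)\to1$, the left side is at least $C^{-1}(1-m-o(1))$. We conclude that
\begin{equation}
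 m\geq C^{-1}N^{-3/2},\qquad\int_{\mathcal W}(1+BN)^{-3/2}\,dQ\leq Cm .
\label{eqn:doubling}
\end{equation}

\emph{Step 3: a characteristic function with too many zeros.}
Let $\mathcal W'=\mathcal W\cap\{BN\leq\log^2N\}$, and define the probability measure
\[
 P_n(dw)=\frac1Z\,1_{\mathcal W'}(w)\,\frac{F'(a^2N)}{F'(N\lambda^2)}\,Q(dw),
\]
where $Z$ is the normalizing constant. We have $BN\leq(\lambda-|a|)\sqrt N\leq2BN$, so the ratio in this
definition lies between $e^{-2BN}$ and $Ce^{-BN/2}$. Thus $Z\geq e^{-2M}m\geq C^{-1}N^{-3/2}$, and by
(\ref{eqn:doubling}),
\[
 \int e^{b^2/(20L)}\,dP_n\leq\frac Cm\int_{\mathcal W}e^{-BN/4}\,dQ\leq C .
\]
The entire functions $g_n(\xi)=\int\cos(b\xi)\,dP_n$ are therefore uniformly bounded on compact sets.
Pass to a subsequence along which they converge locally uniformly to an entire function $g$. Since
$g(0)=1$, there is an integer $\ell\geq0$ with $g^{(\ell)}(\sqrt{c_\infty})\neq0$.

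Let $\delta=1/(4\ell+4)$, and let $\kappa=jN^\delta$ with $j\in\{1,\ldots,\ell+1\}$. Then $y^2\geq N/2$, so by
(\ref{eqn:dominated}) the set $\mathcal W\setminus\mathcal W'$ contributes $O(N^{-\infty})$ to
(\ref{eqn:zero}). Dividing by $Z$ gives
\[
 \int\frac{J_w}{F'(a^2N)}\,dP_n=O(N^{-\infty}).
\]
On $\mathcal W'$ we have $|b|\leq C\log N$ and $|a|\asymp\sqrt N$. We apply (\ref{eqn:Flocal}) at the point
$a^2N\asymp N^2$, using the first expression in (\ref{eqn:arg}). The exponent there is
\[
 \frac{b^2(\kappa-c)+2i\tau ab\sqrt c\,y}{2|a|\sqrt N}
 =i\tau\,{\rm sign}(a)\,b\sqrt c+O(N^{\delta-1}\log^2N).
\]
The term of (\ref{eqn:J}) that involves $F''$ is $O(N^{-1}\log^2N)$ times $F'(a^2N)$. Therefore
$J_w/F'(a^2N)=\cos(b\sqrt c)+O(N^{-1/2})$ uniformly on $\mathcal W'$, and so
\[
 g_n(\xi_{n,j})=O(N^{-1/2}),\qquad\xi_{n,j}=\sqrt{c(jN^\delta)},\quad j=1,\ldots,\ell+1 .
\]
By Lemma \ref{lem:crit},
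\[
 \xi_{n,j}=\sqrt{c_\infty}\left\{1+\frac{k-1+o(1)}{2jN^\delta}\right\}.
\]
As $k\geq2$, these points are separated from each other by at least $C^{-1}N^{-\delta}$. The divided
difference of $g_n$ of order $\ell$ at these points is thus $O(N^{\ell\delta-1/2})$, which tends to zero. But
the points converge to $\sqrt{c_\infty}$, so by Cauchy's formula the divided difference converges to
$g^{(\ell)}(\sqrt{c_\infty})/\ell!\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regret}]
Both $\Delta(\nu)$ and $\lVert\nu\rVert$ are positively homogeneous in $\nu$. If the theorem is false, there
are $\nu_n\in\mathcal N$ with $\lVert\nu_n\rVert=1$ and $\Delta(\nu_n)\to0$. Let $N_n$ be a scale of $\nu_n$. By
Lemmas \ref{lem:continue} and \ref{lem:escape}, no subsequence of $N_n$ tends to infinity. We may
therefore assume that $N_n\to N<\infty$. By (\ref{eqn:tail}), we may also assume that $\nu_n$ converges weakly
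to a finite measure $\nu$, and then the integrals of continuous functions of at most exponential growth in $\lambda$
converge as well. Hence $\lVert\nu\rVert\leq1$ and $K_\nu(N)=e^{LN}$, so that $\nu\neq0$. Also
$G_{\nu_n}\to G_\nu$ pointwise. By Lemma \ref{lem:slope}, $G_\nu$ vanishes on the set
$c_0+1\leq v\leq\kappa-c(\kappa)$, which contradicts Lemma \ref{lem:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $\mathcal S$ as a subset of $L^\infty$ of the distribution of $(u,v,p)$ under $w=0$. It is convex and
weak$^*$ compact, and for each $w$ the map $\psi\mapsto\beta_\psi(w)$ is affine and weak$^*$ continuous. Let
$\varepsilon=\varepsilon_0/(2k)$, and for $a\neq0$ let
\[
 D_\psi(w)=\{\beta_\psi(w)-\be ta_\varphi(w)\}\,a^{-2}e^{\lambda^2/2}.
\]
Let $\mathcal F$ be a finite subset of $\{a\neq0\}$. By the minimax theorem, Theorem \ref{thm:regret} and
(\ref{eqn:mass}),
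\[
 \max_{\psi\in\mathcal S}\min_{w\in\mathcal F}D_\psi(w)=\min_\nu\Delta(\nu)\geq\varepsilon ,
\]
where $\nu$ ranges over the probability measures on $\mathcal F$. The closed sets
$\{\psi\in\mathcal S:D_\psi(w)\geq\varepsilon\}$ thus have the finite intersection property, and their
intersection $\mathcal D$ is nonempty and compact. Every member of $\mathcal D$ satisfies (\ref{eqn:dominate}),
the case $a=0$ holding by similarity. This proves that $\varphi$ is inadmissible.

Let $\psi$ maximize $\int\beta_\psi(w)e^{-\lambda^2}dw$ over $\mathcal D$. When $w=0$, $s$ is standard normal and
independent of $(u,R)$. Choose $g(u,R)$ so that the test $\psi^*=1(s^2>g(u,R))$ satisfies
$\E_0[\psi^*\mid u,R]=\E_0[\psi\mid u,R]$. Then $\psi^*\in\mathcal S$. The expression in braces in
(\ref{eqn:power}) equals
\[
 \tfrac12F(a^2R+(as+b\sqrt u)^2)+\tfrac12F(a^2R+(as-b\sqrt u)^2).
\]
This is even in $s$, and is convex in $s$ by (\ref{eqn:Frep}), so it is nondecreasing in $s^2$. The
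Neyman-Pearson lemma, applied conditionally on $(u,R)$, shows that $\beta_{\psi^*}\geq\beta_\psi$ everywhere. Hence
$\psi^*$ is in $\mathcal D$ and is also a maximizer.

It remains to show that $\psi^*$ is admissible. Let $\chi$ be any test that has null rejection probability at
most $\alpha$, and power at least that of $\psi^*$ at every alternative. By sufficiency we may take $\chi$ to be
a function of $(S,T)$. By continuity, its power is at least that of $\psi^*$ at all $(\bar\mu,w)$, including those
with $a=0$. So $\chi$ is similar, and by completeness its conditional size given $T$ is $\alpha$. Averaging $\chi$
over orthogonal transformations and over the sign of $S$ gives a test $\bar\chi\in\mathcal S$ with
$\beta_{\bar\chi}\geq\beta_{\psi^*}$. Then $\bar\chi\in\mathcal D$, and maximality and continuity give
$\beta_{\bar\chi}=\beta_{\psi^*}$. The difference between the power functions of $\chi$ and $\psi^*$ is continuous and
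nonnegative, and averages to zero over each orbit, so it is identically zero. Thus $\chi$ does not dominate
$\psi^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
The coverage is exact because $\psi^*$ is similar. If $\gamma\neq0$ and $\theta_0\neq\theta$ then $a\neq0$, and the first
inequality follows from (\ref{eqn:dominate}). By Tonelli's theorem, as in \citet{pratt_1961}, each of the two sets $A$
satisfies $\E_{\theta,\gamma}[\mu(A)]=\int\Pr_{\theta,\gamma}(\theta_0\in A)\,\mu(d\theta_0)$. This gives the second inequality.
\end{proof}

\end{document}
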